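\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\hRnn}{\widehat{\Rnn}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ged}{\operatorname{ged}}
\newcommand{\sort}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}

\title[Permutation Invariant Representations of Graphs]{Permutation Invariant Representations of Graphs: Dimension versus Distortion}
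\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithm in the exponent, how many coordinates a vector must have to represent an unlabeled weighted graph with a prescribed accuracy. An embedding of the $n$-node graphs with distortion $K$, into any normed space, needs dimension $\exp(\Omega(n/K^2))$. For $K$ above an absolute constant, dimension $n^{O(1)}\exp(O(n\log n/K^2))$ suffices. Every Euclidean embedding has distortion $\Omega(\sqrt n)$, already on simple graphs of bounded degree. The construction applies to every permutation group, and its dependence on the order of the group is optimal. A polynomial lower bound persists for trees with node features, so the distortion of message passing representations must grow exponentially with depth. Finally, if the norm is replaced by an arbitrary comparison procedure, a $K$-approximation of the graph edit distance costs $n/K$ bits, up to a logarithmic factor.
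\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A graph network turns a graph into a vector, and that vector must not depend on how the nodes are numbered. Balan, Haghani and Singh \cite{BHS} studied the last stage of such a network, where node features have been computed and only their order remains to be forgotten. They constructed bi-Lipschitz embeddings of the feature matrices modulo row permutations. Here we ask their question for the network as a whole, whose input is the graph itself.

A weighted graph on $n$ nodes is a matrix $A\in\Rnn$; its diagonal may hold a feature for each node. Renumbering the nodes replaces $A$ by $PAP^T$, with $P$ in the group $\Sn$ of permutation matrices. The quotient space $\hRnn$ carries the distance
\begin{equation}\label{eq:d}
d(A,A')=\min_{P\in\Sn}\norm{A-PA'P^T},
\end{equation}
where the norm is the Frobenius norm. For simple graphs $d^2=2\ged$. Here the \emph{graph edit distance} $\ged$ is the least number of edge insertions and deletions that make the two graphs isomorphic.

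\begin{prob}\label{prob}
Given $n$ and $K\ge1$, find the least $m$ such that $(\hRnn,d)$ embeds with distortion at most $K$ into some normed space of dimension $m$.
\end{prob}

Thus one may choose both a norm on $\R^m$ and a map $\alpha:\Rnn\to\R^m$, subject to two requirements:
\begin{enumerate}
\item $\alpha(PAP^T)=\alpha(A)$ for all $A$ and all $P\in\Sn$;
\item for some $0<a_0\le b_0\le Ka_0$ and all $A,A'$,
\begin{equation}\label{eq:bilip}
a_0\,d(A,A')\le\norm{\alpha(A)-\alpha(A')}\le b_0\,d(A,A').
\end{equation}
\end{enumerate}
Nothing is assumed about how $\alpha$ is computed. If $K$ is unrestricted, known results for finite groups give Euclidean embeddings with $m=O(n^2)$ \cite{CIMP,BT}. The problem is to find what a good value of $K$ costs.

The following theorem collects our results. For a subgroup $G\le\SN$ that permutes the coordinates of $\R^N$, the quotient $\R^N/G$ has the distance $d(x,y)=\min_{g\in G}\norm{x-gy}$. Graphs are the case $N=n^2$, $|G|=n!$.

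\begin{thm}\label{main}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item (Code based Lower Bound) If $\hRnn$ embeds with distortion $K$ into a normed space of dimension $m$, then
\[ 2m\ge\exp(cn/K^2). \]
If the norm is Euclidean, then $K\ge c\sqrt n$ whatever the dimension. Both statements remain true if only the simple graphs of degree at most $201$ are embedded.
\item (Sampling based Embedding) For every $K\ge C$, the space $\hRnn$ embeds with distortion at most $K$ into a normed space of dimension
\[ m\le Cn^{14}\exp(Cn\log n/K^2). \]
More generally, $m\le CN^7|G|^{C/K^2}$ suffices for $\R^N/G$, for every $G\le\SN$. In this generality the exponent $C/K^2$ is optimal up to the value of $C$.
\item (Trees) If only the forests on $n$ nodes with real node features are embedded, then $2m\ge\exp(cn^{1/17}/K^2)$, and $K\ge cn^{1/34}$ for a Euclidean norm.
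\item (Arbitrary Comparison) Let $K\ge C$. Two parties with shared randomness hold simple graphs on $n$ nodes, and must tell $\ged\le\tau$ from $\ged\ge K\tau$ with error at most $1/3$. For every $\tau$, one message of $C(1+n\log n/K)$ bits suffices. For some $\tau$, every protocol exchanges at least $cn/K-C$ bits.
\end{enumerate}
\end{thm}

In particular, a large constant distortion requires and admits dimension $\exp(n^{1+o(1)})$. The best distortion available in polynomial dimension lies between a multiple of $\sqrt{n/\log n}$ and a multiple of $\sqrt n$.

The lower bound concerns typical pairs, and not merely exceptional ones. For graph networks it takes the following form, proved in subsection \ref{sub:edit}.

\begin{cor}\label{cor}
For every large $n$ there is a probability distribution on simple graphs with $n$ nodes and degree at most $201$ such that two independent samples $\Gamma,\Gamma'$ have the following properties.
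\begin{enumerate}
\item $\ged(\Gamma,\Gamma')\ge cn$ with probability at least $1-e^{-cn}$.
\item Let $\alpha$ be an invariant map from simple graphs to a normed space of dimension $m$, and suppose that editing one edge moves $\alpha$ by at most $L$. Then
\[ \E\norm{\alpha(\Gamma)-\alpha(\Gamma')}\le CL\log(2m). \]
For a Euclidean norm the bound is $CL$.
\end{enumerate}
\end{cor}

Section \ref{sec2} contains the lower bounds: part (1) of Theorem \ref{main} is Theorem \ref{t:graphs}, and part (3) follows from Theorem \ref{t:trees}. Section \ref{sec3} builds the embedding; part (2) is Theorem \ref{t:upper} together with Remark \ref{r:groups}. Section \ref{sec4} draws the consequences for graph deep learning, and proves part (4) as Theorem \ref{t:comm}.

\smallskip
{\bf Notations}. The letters $c,C$ denote positive absolute constants that may change from line to line. Logarithms are natural. For $b\in\F^M$, $|b|$ is the number of nonzero entries. The map $\sort$ sorts the entries of a real vector; it is $1$-Lipschitz. For a normed space $V$, let $\kappa(V)$ be the least $\kappa$ such that $|v|\le\norm v\le\kappa|v|$ for some Hilbert norm $|\cdot|$, and put
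\[ \ell(V)=\log(2\kappa(V)). \]
Then $\ell(V)=\log2$ for Hilbert spaces. John's theorem \cite{John} states that $\kappa(V)\le\sqrt m$ when $\dim V=m$, so that $\ell(V)\le\log(2m)$.

\subsection{Prior Works}

For matrices modulo row permutations, the sorting embedding of \cite{BHS} was shown in \cite{Dym} to achieve distortion $O(n^2)$. For general finite groups, max filters \cite{CIMP} and coorbits \cite{BT} give bi-Lipschitz invariants. The distortion bound in \cite{MQ} is $O(|G|^{5/2}\log^{1/2}|G|)$, which for graphs is a power of $n!$. Blum-Smith et al.\ \cite{BDMQV} proved that the Euclidean distortion is unbounded for several families of permutation actions. We know of no earlier polynomial lower bound for graphs or trees, and of no earlier estimate of the tradeoff in Problem \ref{prob}. For the finite set of simple graphs, Matou\v{s}ek's theorem on general finite metric spaces \cite{Mat} gives dimension $n^{O(1)}\exp(O(n^2/K))$.

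Our lower bounds build on three known ideas. Khot and Naor \cite{KN} used Fourier analysis to show that the quotient of a cube by a good code is far from Hilbert space. This was turned into a communication bound in \cite{AIK}. Naor \cite{Naor} combined John's theorem with powers of a Markov operator to bound the dimension of an arbitrary target norm. Cai, F\"urer and Immerman \cite{CFI} encoded parity constraints in graphs, and O'Donnell, Wright, Wu and Zhou \cite{OWWZ} showed that random constraints yield graphs that are far from isomorphic. Lemma \ref{l:far} is a statement of the latter kind, with a short counting proof. A recursion on trees was recently used for lower bounds on string edit distance \cite{OAI}.

Our embedding uses shared Poisson samples followed by hashing, a device from communication complexity \cite{BR}. It also uses the smoothing argument of Begun \cite{Beg}.

In graph learning, edit distance is often predicted from separately computed vectors, either by a norm \cite{GREED} or by a trained comparison network \cite{SimGNN}. Message passing networks are Lipschitz for the tree mover's distance \cite{CJ}, and bi-Lipschitz ones were constructed in \cite{FSW}.

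\section{Code based Lower Bounds}\label{sec2}

We index graphs by binary words. Changing one bit will change the graph slightly, and adding a word of a certain linear code will only renumber the nodes.

\subsection{A Fourier inequality}

\begin{lem}\label{l:fourier}
Let $\Cc,\Hc\subset\F^M$ be subspaces, and suppose that $|\chi|\ge w>0$ for all $\chi\in\Cc^\perp\setminus\Hc^\perp$. Let $f:\F^M\to V$ be invariant under translation by $\Cc$. Let $b,h,\xi$ be independent, with $b$ uniform in $\F^M$, $h$ uniform in $\Hc$, and $\xi$ having independent entries equal to $1$ with probability $\varepsilon=\min\{1/2,\ell(V)/(2w)\}$. Then
\begin{equation}\label{eq:fourier}
\E\norm{f(b+h)-f(b)}^2\le64\,\E\norm{f(b+\xi)-f(b)}^2 .
\end{equation}
\end{lem}

{\bf Proof}

Put $Qf(b)=\E_hf(b+h)$ and $Tf(b)=\E_\xi f(b+\xi)$. These operators commute and are contractions of $L^2(\F^M;V)$, whose norm we denote by $\norm\cdot_2$.

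The function $g=f-Qf$ has Fourier support in $\Cc^\perp\setminus\Hc^\perp$. On this set $T$ acts by the multipliers $(1-2\varepsilon)^{|\chi|}\le1/(2\kappa(V))$. Parseval's identity in the Hilbert norm that defines $\kappa(V)$ gives $\norm{Tg}_2\le\frac12\norm g_2$. Hence
\[ \norm g_2\le2\norm{g-Tg}_2=2\norm{(I-Q)(f-Tf)}_2\le4\norm{f-Tf}_2 . \]
Since $f(b+h)-f(b)=g(b+h)-g(b)$, the left side of (\ref{eq:fourier}) is at most $4\norm g_2^2$. By Jensen's inequality, $\norm{f-Tf}_2^2\le\E\norm{f(b+\xi)-f(b)}^2$. \qed

\smallskip
We shall also use
\begin{equation}\label{eq:xi}
\E|\xi|\le\frac{M\ell(V)}{2w},\qquad \E|\xi|^2\le(\E|\xi|)^2+\E|\xi| .
\end{equation}

\subsection{Construction of hard graphs}\label{sub:graphs}

Let $n$ be large, let $q$ be the largest even integer with $409q\le n$, and put $M=100q$. Take three disjoint sets $V_1,V_2,V_3$ of $q$ \emph{variables} each. A \emph{constraint} $e\in\{1,\dots,M\}$ involves the variables $v_1(e),v_2(e),v_3(e)$, where each $v_j$ is a $100$-to-$1$ map onto $V_j$. Define the code
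\[ \Cc=\big\{(y_{v_1(e)}+y_{v_2(e)}+y_{v_3(e)})_e\ :\ y\in\F^{V_1\cup V_2\cup V_3}\big\}\subset\F^M . \]

\begin{lem}\label{l:code}
The maps $v_j$ can be chosen so that every nonzero word of $\Cc^\perp$ has weight greater than $w=10^{-9}q$.
\end{lem}

{\bf Proof}

Choose the three maps uniformly and independently. A set of $s\le w$ constraints supports a word of $\Cc^\perp$ only if it involves every variable an even number of times. Reveal the values of $v_j$ on the set one at a time. At least $s/2$ of them must repeat an earlier value, and each does so with conditional probability at most $100s/(100q-s)\le2s/q$. This has probability at most $2^s(2s/q)^{s/2}$ for each $j$. So the expected number of such sets is at most
\[ \sum_{1\le s\le w}\Big(\frac{100eq}{s}\Big)^s8^s\Big(\frac{2s}{q}\Big)^{3s/2}\le\sum_{1\le s\le w}\big(6200\sqrt{s/q}\big)^s<1. \qquad\qed \]

Fix such a choice. As $w\ge2$, no two constraints involve the same three variables. Fix also a cubic expander on the $3q$ variables: every set $U$ of at most half of them is left by at least $c_0|U|$ edges. Such graphs exist on every large even number of vertices, with $c_0>0$ absolute \cite{Bol}.

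For $b\in\F^M$ define a graph $\Gamma_b$ on a fixed set of $n$ nodes.
\begin{enumerate}
\item Each variable $v$ has three nodes $v^*,v^0,v^1$, and $v^*$ is adjacent to $v^0$ and $v^1$. The nodes $v^*$ are joined according to the expander.
\item Each constraint $e$ has four nodes $(e,a,a')$, with $a,a'\in\F$. The node $(e,a,a')$ is adjacent to $v_1(e)^a$, $v_2(e)^{a'}$ and $v_3(e)^{a+a'+b_e}$.
\item The remaining $n-409q$ nodes are isolated.
\end{enumerate}
The maximum degree is $201$. Changing one bit of $b$ moves four edges, so
\begin{equation}\label{eq:near}
\ged(\Gamma_b,\Gamma_{b'})\le8|b+b'| .
\end{equation}
Given $y$, send $v^a$ to $v^{a+y_v}$ and $(e,a,a')$ to $(e,a+y_{v_1(e)},a'+y_{v_2(e)})$, and fix the other nodes. This is an isomorphism from $\Gamma_b$ to $\Gamma_{b+z}$, where $z\in\Cc$ is the word defined by $y$. So the isomorphism class of $\Gamma_b$ depends only on $b+\Cc$.

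\begin{lem}\label{l:far}
There is an absolute $\delta>0$ such that, for every $b'$, the fraction of words $b$ with $\ged(\Gamma_b,\Gamma_{b'})\le\delta q$ is at most $n2^{-34q}$.
\end{lem}

{\bf Proof}

Let $\pi$ be a bijection of the nodes under which at most $\delta q$ pairs have different adjacency in $\Gamma_b$ and $\Gamma_{b'}$. Call a node \emph{clean} if it belongs to none of these pairs. Then $\pi$ maps its neighborhood onto the neighborhood of its image. Call a variable clean if its three nodes are. The number $t$ of other variables is at most $2\delta q$.

Delete these $t$ variables from the expander. The components with at most $3q/2$ vertices have total size at most $3t/c_0$, because every edge leaving them ends at a deleted vertex. So for $\delta$ small there is a connected set $U$ of clean variables that misses at most $q/6$ variables.

We record the following data.
\begin{enumerate}
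\item The set $U$. There are at most $2^{3q}$ possibilities.
\item The nodes $\pi(v^*)$ and $\pi(v^0)$ for $v\in U$. List them along a spanning tree of $U$. After the first, each is a neighbor in $\Gamma_{b'}$ of a specified earlier one. There are at most $n\,201^{6q}\le n2^{46q}$ possibilities.
\item The bits $b_e$ of the constraints that involve a variable outside $U$. There are at most $2^{17q}$ possibilities.
\end{enumerate}
These data determine $b$. Indeed, let all variables of $e$ lie in $U$. Then $b_e=0$ exactly when $v_1(e)^0,v_2(e)^0,v_3(e)^0$ have a common neighbor in $\Gamma_b$. These nodes are clean, so this happens exactly when their images have a common neighbor in $\Gamma_{b'}$.

Thus at most $n2^{66q}$ of the $2^{100q}$ words $b$ occur. \qed

\begin{thm}\label{t:graphs}
Let $\alpha$ be an invariant map into a normed space $V$ that satisfies (\ref{eq:bilip}) on the simple graphs with $n$ nodes and degree at most $201$. Then
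\[ (b_0/a_0)^2\ge cn/\ell(V). \]
\end{thm}

{\bf Proof}

For bounded $n$ this holds with a small $c$, so let $n$ be large. Apply Lemma \ref{l:fourier} to $f(b)=\alpha(\Gamma_b)$ with $\Hc=\F^M$. Then $b$ and $b+h$ are independent. By Lemma \ref{l:far}, the left side of (\ref{eq:fourier}) is at least $a_0^2\delta q$. By (\ref{eq:near}) and (\ref{eq:xi}), the right side is at most $64\cdot16\,b_0^2\,\E|\xi|\le Cb_0^2\ell(V)$. \qed

\begin{rmk}\label{r:groups}
Let $G=\Cc$ act on $\R^{2M}$, with $z\in\Cc$ exchanging the $e$-th pair of coordinates when $z_e=1$. Then $|G|\le8^q$. The points $x_b=(b_e,1-b_e)_e$ satisfy
\[ \tfrac14\ged(\Gamma_b,\Gamma_{b'})\le d(x_b,x_{b'})^2\le2|b+b'| . \]
The same proof shows that distortion $K$ requires $2m\ge\exp(cq/K^2)\ge|G|^{c/K^2}$. This is the optimality claimed in Theorem \ref{main}(2).
\end{rmk}

\subsection{Trees}

The graphs above contain expanders, but no cycles are needed for a polynomial lower bound. We iterate a code of length $7$.

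Let $J=\F^3\setminus\{0\}$, and let $\Tc_t$ be the following rooted tree of depth $2t$. A non-leaf at even depth has eight children, indexed by $u\in\F^3$. A node at odd depth has seven children, indexed by $j\in J$. The $56^t$ leaves are the sequences $(u_1,j_1,\dots,u_t,j_t)$. For real features $Z,Z'$ on the leaves, put
\[ d_r(Z,Z')=\min_{g\in\operatorname{Aut}(\Tc_t)}\norm{Z-gZ'}_r,\qquad r=1,2 . \]

\begin{thm}\label{t:trees}
If the features on $\Tc_t$, with the distance $d_r$, embed into $V$ with distortion $K$, then
\[ K^r\ge c\,(9/7)^t/\ell(V),\qquad r=1,2. \]
\end{thm}

{\bf Proof}

Fix an injection $\nu:J^t\to\mathbb Z$. For $b\in\F^{J^t}$ define
\[ Z_b(u_1,j_1,\dots,u_t,j_t)=2\nu(j_1,\dots,j_t)+\Big[b_{j_1\dots j_t}+\sum_{i=1}^t\ip{u_i}{j_i}\Big], \]
where the bracket is computed in $\F$ and read as $0$ or $1$. Changing one bit of $b$ changes $8^t$ features by $1$. Hence
\begin{equation}\label{eq:treenear}
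d_r(Z_b,Z_{b'})^r\le8^t|b+b'| .
\end{equation}

{\em Step 1. The code.} Choose arbitrary maps $y_i:J^{i-1}\to\F^3$. Replacing each $u_i$ by $u_i+y_i(j_1,\dots,j_{i-1})$ is an automorphism of $\Tc_t$. It takes $Z_b$ to $Z_{b+z}$, where
\[ z_{j_1\dots j_t}=\sum_{i=1}^t\ip{y_i(j_1,\dots,j_{i-1})}{j_i} . \]
These words $z$ form a subspace $\Cc_t$, with $\Cc_0=\{0\}$.

We claim that a word $\chi\in\Cc_t^\perp$ of odd weight has $|\chi|\ge3^t$. This is clear for $t=0$. For $t\ge1$, split $\chi$ into blocks $\chi_j$ according to the first index. Each block lies in $\Cc_{t-1}^\perp$. The set of $j$ for which $|\chi_j|$ is odd has odd size. Testing against $y_1$ shows that its elements sum to $0$. So it has at least three elements, and the claim follows by induction.

{\em Step 2. Complementary words are far apart.} We claim that under any automorphism $Z_b$ and $Z_{b+\one}$ disagree on at least $24^t$ leaves, for every $b$ and every injection $\nu$. This is clear for $t=0$.

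For $t\ge1$, suppose that the child $u$ of the root is matched with the child $u'$. At least three $j\in J$ satisfy $\ip{u+u'}{j}=0$. For such a $j$, let the subtree at $(u,j)$ be matched with the subtree at $(u',j')$.
\begin{itemize}
\item If $j'\ne j$, the two subtrees have no feature value in common, so all $56^{t-1}$ leaves disagree.
\item If $j'=j$, they carry the features of the complementary words $b_j+\ip uj\one$ and $b_j+\one+\ip uj\one$, where $b_j$ is the $j$-th block of $b$. By induction, at least $24^{t-1}$ leaves disagree.
\end{itemize}
The total is at least $8\cdot3\cdot24^{t-1}$. The features are integers, so
\begin{equation}\label{eq:treefar}
d_r(Z_b,Z_{b+\one})^r\ge24^t .
\end{equation}

{\em Step 3. Conclusion.} Apply Lemma \ref{l:fourier} with $M=7^t$, $\Cc=\Cc_t$, $\Hc=\{0,\one\}$ and $w=3^t$. By (\ref{eq:treenear}), (\ref{eq:treefar}) and (\ref{eq:xi}),
\[ \tfrac12\,24^{2t/r}\le64K^2\,8^{2t/r}\,\E|\xi|^{2/r}\le CK^2\big(8^t(7/3)^t\ell(V)\big)^{2/r}. \]
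Since $24/(8\cdot7/3)=9/7$, the theorem follows. \qed

\smallskip
To deduce Theorem \ref{main}(3), take the largest $t$ with $2\cdot56^t\le n$, and add isolated nodes to $\Tc_t$ to reach $n$ nodes. Let $A$ be the adjacency matrix. Consider the finitely many matrices $A+\eta\operatorname{diag}(Z_b)$, with feature $0$ off the leaves. For small $\eta>0$, the minimum in (\ref{eq:d}) is attained at an automorphism of the forest. Such an automorphism fixes the root, which is the center of $\Tc_t$. So on these matrices $d=\eta\,d_2$. The proof above used only the features $Z_b$, and $9/7>56^{1/17}$. This gives the claim.

\section{Sampling based Embedding}\label{sec3}

Throughout this section $G$ is a finite group,
\[ \Lambda=1+\log|G|,\qquad 1\le p\le\Lambda . \]
We obtain distortion $C\sqrt{\Lambda/p}$ with $e^p$ times a polynomial number of coordinates. We first treat one scale with a random map, then fix finitely many samples of that map, and finally join the scales by means of sorting.

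\subsection{A random encoder for one scale}

Let $G\le O(D)$, let $\varphi$ be the standard Gaussian density on $\R^D$, and put
\[ \mu_x(z)=\frac1{|G|}\sum_{g\in G}\varphi(z-gx). \]
This is the density of $z=gx+\zeta$, with $g$ uniform and $\zeta$ standard Gaussian. It depends only on the orbit of $x$.

For a unit vector $v$, the derivative of $\log\mu_x(z)$ as $x$ moves in the direction $v$ is $\sigma_{x,v}(z)=\E[\ip{\zeta}{gv}\mid z]$. Since $\ip\zeta{gv}$ is a standard normal variable,
\begin{equation}\label{eq:score}
\int|\sigma_{x,v}|^p\mu_x\le p^{p/2},\qquad\int\sigma_{x,v}^2\,\mu_x\le1 .
\end{equation}
Subadditivity of the square root gives
\begin{equation}\label{eq:aff}
\int\sqrt{\mu_x\mu_y}\le\frac1{|G|}\sum_{g,g'}e^{-\norm{gx-g'y}^2/8}\le|G|\,e^{-d(x,y)^2/8}.
\end{equation}

Let $(z_i,t_i)$ be a Poisson process on $\R^D\times(0,\infty)$ with intensity $5\,dz\,dt$. Give its points independent uniform labels in $\{1,\dots,B\}$, where $B=\lceil500e^p\rceil$. Let $\psi_i(x)$ be the number
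\[ 1-\frac1p\log\frac{t_i}{\mu_x(z_i)} \]
truncated to $[0,1]$. Thus $\psi_i(x)=1$ when $t_i\le\mu_x(z_i)$, and $\psi_i(x)=0$ when $t_i\ge e^p\mu_x(z_i)$. Define the invariant random map $\Phi:\R^D\to[0,1]^B$ by
\[ \Phi(x)_k=\sup\{\psi_i(x):\text{the point $i$ has label }k\}. \]
Let $k(x)$ be the label of the point that minimizes $t_i/\mu_x(z_i)$.

\begin{lem}\label{l:one}
For all $x,y\in\R^D$:
\begin{enumerate}
\item $\E\norm{\Phi(x)-\Phi(y)}_\infty\le14\,d(x,y)/\sqrt p$.
\item $\Phi(x)_{k(x)}=1$ with probability at least $0.99$.
\item If $d(x,y)\ge8\sqrt\Lambda$, then with probability at least $0.97$ both $\Phi(x)_{k(x)}=1$ and $\Phi(y)_{k(x)}=0$.
\end{enumerate}
\end{lem}

{\bf Proof}

(1) The derivative of $\psi_i$ at $x$ in a unit direction $v$ is at most $|\sigma_{x,v}(z_i)|/p$ in absolute value. It vanishes unless $t_i\le e^p\mu_x(z_i)$. By (\ref{eq:score}), the expected supremum of these absolute values is at most
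\[ \frac1p\Big(\E\sum_{i:\ t_i\le e^p\mu_x(z_i)}|\sigma_{x,v}(z_i)|^p\Big)^{1/p}\le\frac1p\big(5e^pp^{p/2}\big)^{1/p}\le\frac{14}{\sqrt p}. \]
Now use $\norm{\Phi(x)-\Phi(y)}_\infty\le\sup_i|\psi_i(x)-\psi_i(y)|$, and integrate along the segment from $x$ to the nearest point of the orbit of $y$.

(2) The number of points with $\psi_i(x)=1$ is Poisson with mean $5$, and $e^{-5}<0.01$.

(3) By (\ref{eq:aff}), the expected number of points with $\psi_i(x)=1$ and $\psi_i(y)>0$ is at most
\[ 5\int\min(\mu_x,e^p\mu_y)\le5e^{p/2}|G|e^{-8\Lambda}<0.01 . \]
The expected number of points with $\psi_i(y)>0$ is $5e^p$. Each of them, other than the minimizing point, has label $k(x)$ with conditional probability $1/B$. This contributes at most $0.01$. Combine these two bounds with (2). \qed

\subsection{Dimension Reduction}

\begin{lem}\label{l:finite}
For $R\ge1$ there is an invariant map $F$ from the ball of radius $R$ in $\R^D$ into a normed space $W$, with
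\[ \dim W\le Ce^pD^3\Lambda\log(2RD\Lambda), \]
such that $\norm F\le1$, $F$ is $15/\sqrt p$-Lipschitz, and $\norm{F(x)-F(y)}\ge\frac12$ whenever $d(x,y)\ge8\sqrt\Lambda$.
\end{lem}

{\bf Proof}

Put $\eta=(6000D\sqrt\Lambda)^{-1}$. Let $\Nc$ be an $\eta$-net of the ball of radius $R+1$, with $|\Nc|\le(3(R+1)/\eta)^D$. Take $S=\lceil\eta^{-2}\log(2|\Nc|^2)\rceil$ independent copies of $\Phi$. Together they map into $W=(\R^B)^S$, normed by the average of the $S$ supremum norms. This space has the stated dimension.

Write $\Delta(x,y)=\E\norm{\Phi(x)-\Phi(y)}_\infty$. By Hoeffding's inequality, the copies can be fixed so that the distance in $W$ between the images of any $x,y\in\Nc$ is within $\eta$ of $\Delta(x,y)$. Order $\Nc$, and let $f(x)\in W$ be the image of the first net point within $\eta$ of the orbit of $x$. Then $f$ is Borel and invariant, $\norm f\le1$, and Lemma \ref{l:one}(1) gives
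\begin{equation}\label{eq:coarse}
\big|\,\norm{f(x)-f(y)}-\Delta(x,y)\big|\le29\eta .
\end{equation}

Let $F(x)$ be the average of $f$ over the ball of radius $1/200$ about $x$. It is invariant, and $\norm{F-f}\le14/200+29\eta\le0.08$. So (\ref{eq:coarse}) and Lemma \ref{l:one}(3) give the separation claim.

For the Lipschitz bound, move $x$ by $\tau v$, where $v$ is a unit vector and $\tau>0$. Cut the averaging ball into chords parallel to $v$. On a chord from $a$ to $a+\lambda v$, the integral of $f$ changes by
\[ \int_0^\tau\big(f(a+\lambda v+sv)-f(a+sv)\big)\,ds . \]
This has norm at most $\tau(14\lambda/\sqrt p+29\eta)$. The ball contains the double cone over its central section, so the ratio of the area of that section to the volume of the ball is at most $100D$. Integrating over the chords gives the Lipschitz constant $14/\sqrt p+2900\eta D\le15/\sqrt p$. \qed

\smallskip
For permutation groups the restriction to a ball can be removed.

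\begin{lem}\label{l:unbounded}
Let $G\le\SN$. There is an invariant map $\Psi:\R^N\to W$, with $\dim W\le Ce^pN^5$, such that $\norm\Psi\le2$, $\Psi$ is $C$-Lipschitz, and
\[ \norm{\Psi(x)-\Psi(y)}\ge\sqrt{p/\Lambda}\qquad\text{whenever }1\le d(x,y)\le2 . \]
\end{lem}

{\bf Proof}

Put $L=4N$, and let $\theta$ be truncation to $[-L,L]$. Define $\iota:\R^N\to(\R^3)^N$ by
\[ \iota(x)_a=\big(L\cos(x_a/L),\ L\sin(x_a/L),\ \tilde x_a\big),\qquad\tilde x_a=\frac1N\sum_{a'}\theta(x_a-x_{a'}). \]
The map $x\mapsto\tilde x$ is $2$-Lipschitz. So $\iota$ is $3$-Lipschitz. It is also equivariant, and bounded by $L\sqrt{2N}$.

Suppose $\norm{x-y}=d(x,y)\in[1,2]$. We claim that $d(\iota(x),\iota(y))\ge\frac12$. Consider the matching $a\mapsto g(a)$ given by some $g\in G$.

If $|x_a-y_{g(a)}|\le\pi L$ for all $a$, then the circular coordinates alone contribute at least $\frac2\pi d(x,y)\ge\frac12$.

Otherwise $|x_a-x_{g(a)}|\ge\pi L-2\ge L$ for some $a$. In the sum for $\tilde x_a-\tilde x_{g(a)}$ all terms have the same sign, and those with $a'=a$ and $a'=g(a)$ have size $L/N$. So $|\tilde x_a-\tilde x_{g(a)}|\ge8$. Since $\norm{\tilde x-\tilde y}\le4$, we get $|\tilde x_a-\tilde y_{g(a)}|\ge4$. This proves the claim.

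Apply Lemma \ref{l:finite} with $D=3N$ and $R=16L\sqrt{2N\Lambda}$, and set
\[ \Psi(x)=2\sqrt{p/\Lambda}\;F\big(16\sqrt\Lambda\,\iota(x)\big). \]
The bounds on $\Psi$ follow from those on $F$. The dimension bound uses $\Lambda\le1+N\log N$. \qed

\subsection{Joining the scales}

There are infinitely many scales, and they have to share finitely many coordinates. The next lemma shows that few of them are needed at any given point, because sorting takes care of the rest.

Let $\rho_k(x)$ be the distance from $x\in\R^N$ to the set of vectors with at most $k$ distinct entries. Then $\rho_N=0$ and
\begin{equation}\label{eq:rho}
|\rho_k(x)-\rho_k(y)|\le\norm{\sort x-\sort y}\le d(x,y).
\end{equation}

\begin{lem}\label{l:sort}
Let $r=d(x,y)>0$, and suppose $\norm{\sort x-\sort y}<r/20$. Then for some $k<N$, both $\rho_k(x)$ and $\rho_k(y)$ lie in $[r/20,\,4\sqrt N\,r]$.
\end{lem}

{\bf Proof}

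We may assume $\norm{x-y}=r$. Let $k'$ be least with $\rho_{k'}(x)<r/10$. Choose $x'$ with at most $k'$ distinct entries and $\norm{x-x'}<r/10$. Then $0.9r\le\norm{x'-y}\le1.1r$.

Suppose that any two distinct entries of $x'$ differ by more than $2.2r$. Then $x'_a>x'_{a'}$ implies $y_a>y_{a'}$, so one permutation sorts both $x'$ and $y$. Hence $\norm{\sort x'-\sort y}\ge0.9r$, and $\norm{\sort x-\sort y}\ge0.8r$. This contradicts the hypothesis.

So $x'$ has two distinct values within $2.2r$ of each other, and $k=k'-1\ge1$. Merging these values gives $\rho_k(x)\le3\sqrt N\,r$. The choice of $k'$ gives $\rho_k(x)\ge r/10$. The bounds for $y$ follow from (\ref{eq:rho}). \qed

\begin{thm}\label{t:upper}
There is an absolute constant $C_0$ such that, for every $G\le\SN$ and $K\ge C_0$, the space $\R^N/G$ embeds with distortion at most $K$ into a normed space of dimension at most $CN^7|G|^{C_0^2/K^2}$.
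\end{thm}

{\bf Proof}

Let $\omega:[0,\infty)\to[0,1]$ be $40$-Lipschitz, equal to $1$ on $[1/20,8\sqrt N]$, and zero outside $(1/40,9\sqrt N)$. Put $I=\lceil\log_2(360\sqrt N)\rceil$. For $1\le k<N$ and $0\le i<I$, define
\[ \alpha_{k,i}(x)=\sum_{j\in i+I\mathbb Z}2^j\,\omega\big(2^{-j}\rho_k(x)\big)\,\Psi(2^{-j}x)\ \in W . \]
Each term is $C$-Lipschitz, by (\ref{eq:rho}) and Lemma \ref{l:unbounded}. By the choice of $I$, at most one term is nonzero at any point. So a difference $\alpha_{k,i}(x)-\alpha_{k,i}(y)$ involves at most two terms, and $\alpha_{k,i}$ is $C$-Lipschitz.

The embedding is
\[ \alpha(x)=\big(\sort x,\ (\alpha_{k,i}(x))_{k,i}\big), \]
where the target is normed by the largest norm of a block. The map is invariant and $C$-Lipschitz, and the dimension is at most $Ce^pN^7$.

Let $r=d(x,y)>0$, and choose $j$ with $2^j\le r<2^{j+1}$. If $\norm{\sort x-\sort y}\ge r/20$, the first block separates $x$ and $y$ by that amount. Otherwise take $k$ from Lemma \ref{l:sort} and $i\equiv j \pmod I$. The cutoff in the $j$-th term equals $1$ at both points, so
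\[ \norm{\alpha_{k,i}(x)-\alpha_{k,i}(y)}=2^j\norm{\Psi(2^{-j}x)-\Psi(2^{-j}y)}\ge\frac r2\sqrt{p/\Lambda}. \]
Thus the distortion is at most $C_0\sqrt{\Lambda/p}$, for an absolute $C_0$. Take $p=\max\{1,C_0^2\Lambda/K^2\}$, which lies in $[1,\Lambda]$. \qed

\begin{rmk}
For graphs take $N=n^2$ and $|G|=n!$. Vector features on nodes or edges change only $N$.
\end{rmk}

\begin{rmk}
The Euclidean lower bound $c\sqrt n$ is sharp for simple graphs of degree at most $201$. Their nonzero distances lie in $[1,C\sqrt n]$, so it suffices to send the isomorphism classes to orthonormal vectors.

For all simple graphs the bound is sharp up to a factor $C\log n$. By (\ref{eq:score}), the map $x\mapsto\sqrt{\mu_x}\in L^2$ is $\frac12$-Lipschitz. By (\ref{eq:aff}), it separates points with $d\ge8\sqrt\Lambda$ by at least $1$. The direct sum of the maps $s\sqrt{\mu_{x/s}}$, over $s=2^j/(8\sqrt\Lambda)$ with $0\le j\le\log_2n$, therefore has distortion at most $C\sqrt{\Lambda\log n}\le C\sqrt n\log n$.
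\end{rmk}

\section{Applications to Graph Deep Learning}\label{sec4}

\subsection{Stability under edits}\label{sub:edit}

We prove Corollary \ref{cor}. The distribution is that of $\Gamma_b$, with $b$ uniform. Part (1) is Lemma \ref{l:far}. For part (2), apply Lemma \ref{l:fourier} with $\Hc=\F^M$, and use (\ref{eq:near}) and (\ref{eq:xi}):
\[ \E\norm{\alpha(\Gamma)-\alpha(\Gamma')}\le64L\,(\E|\xi|^2)^{1/2}\le CL\,\ell(V). \qquad\qed \]

Consequently, a model that estimates $\ged$ by the norm of the difference of two vectors in $\R^m$ has distortion at least $cn/\log(2m)$. This holds for any architecture, and the norm itself may be learned.

\subsection{Message passing and depth}

On trees of the fixed shape $\Tc_t$, the distance $d_1$ can be computed by optimally matching children, level by level. It is the distance between computation trees on which the tree mover's distance of \cite{CJ} is built, with unit layer weights.

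By Theorem \ref{t:trees}, every Euclidean representation of computation trees of depth $2t$, with at most eight children per node, has distortion at least $c(9/7)^t$ for this distance. In another norm, a distortion that is subexponential in the depth requires a width that is doubly exponential in the depth. So the bi-Lipschitz constants of a message passing network cannot stay comparable as layers are added, however the aggregation is designed.

\subsection{Learned comparison of representations}

A trained comparison network need not compute a norm. Even so, representations of bounded bit length give a communication protocol, and the following theorem applies to them.

\begin{thm}\label{t:comm}
Let $K\ge C$. Consider protocols with shared randomness and error at most $1/3$ that distinguish $\ged\le\tau$ from $\ged\ge K\tau$ on simple graphs with $n$ nodes. For every $\tau>0$ there is such a protocol with one message of $C(1+n\log n/K)$ bits. For some $\tau$, every such protocol uses at least $cn/K-C$ bits.
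\end{thm}

{\bf Proof}

{\em The protocol.} Rescale the two adjacency matrices by a common factor, to obtain $x,y$ for which $\ged=K\tau$ corresponds to $d(x,y)=8\sqrt\Lambda$. Put $p=\max\{1,1120^2\Lambda/K\}$; this is at most $\Lambda$ when $K\ge1120^2$. The parties share the labeled Poisson process. The first sends $k(x)$, which takes at most $Cp$ bits. The second answers ``near'' if $\Phi(y)_{k(x)}>0$.

If $\ged\ge K\tau$, the error is at most $0.03$ by Lemma \ref{l:one}(3). If $\ged\le\tau$, then $d(x,y)\le8\sqrt{\Lambda/K}$, and so $\E\norm{\Phi(x)-\Phi(y)}_\infty\le0.1$. By Markov's inequality and Lemma \ref{l:one}(2), the error is at most $0.11$.

{\em The lower bound.} We may assume that $n$ is large. Use the graphs of subsection \ref{sub:graphs}, with $\tau=\delta q/K$. Let $b$ be uniform in $\F^M$, and let $z$ be uniform in $\Cc$. Let $\xi$ have independent entries equal to $1$ with probability $\varepsilon=\tau/(160M)$.

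By (\ref{eq:near}), the pair $(\Gamma_b,\Gamma_{b+z+\xi})$ has $\ged\le\tau$ with probability at least $0.95$. By Lemma \ref{l:far}, an independent pair $(\Gamma_b,\Gamma_{b'})$ has $\ged\ge K\tau$ with probability at least $0.95$. So a correct protocol answers ``near'' on these two distributions with probabilities that differ by at least $1/4$. Fix its randomness so that this remains true.

If it uses $s$ bits, the pairs of words on which it answers ``near'' form a disjoint union of at most $2^s$ product sets. The operator $f\mapsto\E f(\,\cdot+z+\xi)$ multiplies the character $\chi$ by $(1-2\varepsilon)^{|\chi|}$ if $\chi\in\Cc^\perp$, and by $0$ otherwise. By Lemma \ref{l:code}, its norm on functions of mean zero is at most $e^{-2\varepsilon w}$. Hence the two distributions give any product set probabilities that differ by at most $e^{-2\varepsilon w}$. It follows that $2^se^{-2\varepsilon w}\ge1/4$, and $\varepsilon w\ge cn/K$. \qed

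\begin{rmk}
Three questions are left open. The first is whether the factor $\log n$ between parts (1) and (2) of Theorem \ref{main} can be removed. The second is the correct exponent for trees. The third is computational: evaluating $\mu_x$ involves a sum over the whole group, and we do not claim an efficient algorithm for the embedding of Section \ref{sec3}.
\end{rmk}

\end{document}
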